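\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\nmm}[1]{\Vert #1\Vert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\sfW}{\mathsf W}
\newcommand{\mascB}{\mathscr B}
\newcommand{\mascP}{\mathscr P}
\newcommand{\mascS}{\mathscr S}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A pointwise estimate and norm equivalences]
{A pointwise estimate for short-time Fourier transforms, and
norm equivalences for quasi-Banach modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

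\begin{abstract}
We give a short proof of the theorem of Toft, Pfeuffer and Teofanov that
$$
\nm f{M(\omega ,\mascB )}\asymp \nm {V_{\phi _1}f\cdot \omega}{\mascB}
\asymp \nm {V_{\phi _2}f}{\sfW ^{r_1,r_2}(\omega ,\mascB )},
\qquad r_1,r_2\in [r_0,\infty ],
$$
for normal quasi-Banach function spaces $\mascB$ of order $r_0$,
all moderate weights $\omega$, and all non-zero windows in
$M^{r_0}_{(v_0v)}$. From Moyal's identity we deduce a pointwise
change-of-window inequality for $r_0$-th powers of short-time Fourier
transforms. The theorem then follows from Minkowski's inequality, as in
the Banach space case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec0}

Our aim is to show that the norm equivalences for quasi-Banach modulation
spaces can be obtained with the same tools as those for Banach modulation
spaces.

The modulation space $M(\omega ,\mascB )$ is defined by requiring that
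$V_\phi f\cdot \omega$ belongs to the function space $\mascB$. Here
$V_\phi f$ is the short-time Fourier transform of $f$ with window $\phi$,
and $\omega$ is a $v$-moderate weight. (See Section \ref{sec1} for
notation.) It is a basic question to what extent one may change the window,
and the way in which $V_\phi f$ is measured locally. When $\mascB$ is a
Banach space, the answer goes back to Feichtinger \cite{Fei} and to
Feichtinger and Gr\"ochenig \cite{FeiGro}. One applies Minkowski's
inequality to
\begin{equation}\label{Eq:Classical}
\nm \phi{L^2}^2\, |V_\psi f|\le |V_\phi f|*|V_\psi \phi |.
\end{equation}
This argument fails for spaces like $L^r$, $r<1$. Such spaces were treated
by Galperin and Samarah \cite{GaSa}, Rauhut \cite{Rau}, Toft \cite{Toft2},
and van Velthoven and Voigtlaender \cite{VelVoi}, by means of Gabor
expansions or convolution relations for Wiener amalgam spaces.

In \cite[Theorem 3.1]{TPT}, Toft, Pfeuffer and Teofanov showed that if
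$\mascB$ is a normal quasi-Banach function space with respect to
$r_0\in (0,1]$ and $v_0$, then
\begin{equation}\label{Eq:Intro}
\nm f{M(\omega ,\mascB )}\asymp \nm {V_{\phi _1}f\cdot \omega}{\mascB}
\asymp \nm {V_{\phi _2}f}{\sfW ^{r_1,r_2}(\omega ,\mascB )}
\end{equation}
for all $r_1,r_2\in [r_0,\infty ]$ and
$\phi _1,\phi _2\in M^{r_0}_{(v_0v)}(\rr d)\setminus 0$. They first settle
the case of a Gaussian window, by a local estimate which comes from the
analyticity of the Bargmann transform. Then they discretize
\eqref{Eq:Classical} and use convolution estimates in sequence spaces.
Finally they interpolate between two amalgam quasi-norms with a free
parameter, and absorb one of the resulting terms.

We replace all these steps by the inequality
\begin{equation}\label{Eq:IntroKey}
|V_\psi f(X)|^r\, |V_\phi \check \phi (Y)|^r
\le \big (|V_\phi f|^r*|V_\phi \check \psi |^r\big )(X+Y),
\qquad 0<r\le 1,
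\end{equation}
where $\check \phi (x)=\phi (-x)$. It holds because in a convolution
$|V_\phi f|*|V_\phi g|$, with the same window in both factors, \emph{the
integrand is bounded by the integral}. Such an integral behaves like a
sum, in that $r$-th powers may be moved inside it. If $r=r_0$ and one of
$\phi ,\psi$ is the Gaussian, then the weighted $L^1$ norm of the kernel
in \eqref{Eq:IntroKey} is finite by the very definition of
$M^{r_0}_{(v_0v)}$. Hence Minkowski's inequality applies, and the free
variable $Y$ takes care of the local norms.

\medspace

One point in the statement needs attention. If $f$ is an arbitrary
ultra-distribution and $\phi$ is not a test function, then the pairing
which defines $V_\phi f(X)$ need not make sense. As in coorbit theory, we
let a condition on $V_\phi f$ include that $V_\phi f$ is defined by duality.
This is automatic when $f\in M(\omega ,\mascB )$, so \eqref{Eq:Intro} is
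not affected. One could instead let $V_\phi f$ be defined merely as an
ultra-distribution. For $r_0=1$ this gives the same theorem (Remark
\ref{Rem:Distr}). For $r_0<1$ it would make the implication
$V_\phi f\cdot \omega \in \mascB \Rightarrow f\in M(\omega ,\mascB )$
false.

Section \ref{sec1} contains definitions and standard facts, and the whole
proof is in Section \ref{sec2}. The two appendices are complements, and
are not used in that proof. Appendix \ref{AppA} contains the counterexample
just mentioned. In Appendix \ref{AppB} we extend the theorem to spaces
which are not normal, or for which Minkowski's inequality is not available.

\section{Preliminaries}\label{sec1}

In this section we fix the setting, which is that of \cite{TPT}. We write
$A\lesssim B$ when $A\le CB$ for a constant $C$, and $A\asymp B$ when
$A\lesssim B\lesssim A$. Throughout, $Q=[0,1)^{2d}$, and $\chi _E$ is the
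characteristic function of $E$. A quasi-norm takes the value $\infty$
outside its space.

\subsection{Weight functions}

A weight is a positive measurable function which is locally bounded
together with its reciprocal. The letters $u$, $v$, $v_0$ and $w$ are
reserved for \emph{submultiplicative} weights on $\rr {2d}$, that is, even
weights with $v(X+Y)\le v(X)v(Y)$. These satisfy
$1\le v(X)\lesssim e^{c|X|}$ for some $c$. A weight $\omega$ is
\emph{$v$-moderate} if $\omega (X+Y)\lesssim \omega (X)v(Y)$. Then
$1/\omega \lesssim v$, and $\omega \asymp \omega (j)$ on $j+Q$, uniformly
in $j\in \zz {2d}$. The weights which are $v$-moderate for some $v$ form
the class $\mascP _E(\rr {2d})$.

\subsection{Short-time Fourier transform}

Let $\Sigma _1(\rr d)$ be the Gelfand-Shilov space of functions which,
together with their Fourier transforms, are $O(e^{-c|x|})$ for every $c$.
Let $\Sigma _1'(\rr d)$ be its dual. For $X=(x,\xi )\in \rr {2d}$ we set
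\begin{equation}\label{Eq:STFT}
\pi (X)\phi =e^{i\scal \cdo \xi}\phi (\cdo -x)
\quad \text{and}\quad
V_\phi f(X)=(2\pi )^{-\frac d2}(f,\pi (X)\phi ),
\end{equation}
where $(\cdo ,\cdo )$ extends the scalar product of $L^2$. The operators
$\pi (X)\pi (Y)$ and $\pi (X+Y)$ agree up to a unimodular factor, and the
reflection of $\pi (X)\psi$ is $\pi (-X)\check \psi$. Hence
\begin{equation}\label{Eq:Sym}
\begin{gathered}
|V_{\pi (Y)\phi}(\pi (X)\psi )(Z)|=|V_\phi \psi (Z+Y-X)|,
\\
|V_\phi \psi (X)|=|V_\psi \phi (-X)|,
\qquad
|V_\psi \check \phi |=|V_\phi \check \psi |.
\end{gathered}
\end{equation}

The Gaussian $\phi _0(x)=\pi ^{-d/4}e^{-|x|^2/2}$ satisfies
$|V_{\phi _0}\phi _0(X)|=(2\pi )^{-d/2}e^{-|X|^2/4}$. For
$p\in (0,\infty ]$, the space $M^p_{(\omega )}=M^p_{(\omega )}(\rr d)$
consists of all $f\in \Sigma _1'$ for which
$\nm f{M^p_{(\omega )}}=\nm {V_{\phi _0}f\cdot \omega}{L^p}$ is finite.
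We use the following standard facts about the Banach spaces $M^1_{(u)}$ and
$M^\infty _{(1/u)}$. (See \cite{FeiGro} and \cite[Chapters 11 and 12]{Gro2},
and for (1) see \cite{GroZim,Toft1}.)

\begin{prop}\label{Prop:Standard}
The following is true:
\begin{enumerate}
\item $\Sigma _1=\bigcap _uM^1_{(u)}$ and
$\Sigma _1'=\bigcup _uM^\infty _{(1/u)}$;

\item $M^1_{(u)}$ is contained in $L^2$, it is invariant under $\pi (X)$ and
under reflection, and its dual under $(\cdo ,\cdo )$ is $M^\infty _{(1/u)}$;

\item if $f\in M^\infty _{(1/u)}$ and $\phi ,\gamma ,h\in M^1_{(u)}$, then
$V_\phi f$ is continuous, $|V_\phi f|\lesssim u$,
$V_\gamma h\cdot u\in L^1$, and Moyal's identity holds:
\begin{equation}\label{Eq:Moyal}
\int _{\rr {2d}}V_\phi f(Z)\overline {V_\gamma h(Z)}\, dZ
=(f,h)(\gamma ,\phi ).
\end{equation}
\end{enumerate}
\end{prop}

\begin{defn}\label{Def:Dual}
We say that $V_\phi f$ is \emph{defined by duality} if
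$f\in M^\infty _{(1/u)}$ and $\phi \in M^1_{(u)}$ for some $u$. Unless
otherwise stated, an assertion that $V_\phi f$ or $V_\phi f\cdot \omega$
belongs to a function space includes that $V_\phi f$ is defined by duality.
\end{defn}

The weight $u$ may depend on $f$ and $\phi$. In particular, if
$\phi \in \Sigma _1$, then $V_\phi f$ is defined by duality for every
$f\in \Sigma _1'$.

\subsection{Invariant quasi-Banach function spaces}

Let $r_0\in (0,1]$. An \emph{invariant QBF space} with respect to $r_0$ and
$v_0$ is a quasi-Banach space $\mascB$ of measurable functions on
$\rr {2d}$ which contains $\chi _Q$, and for which
\begin{gather*}
\nm {F+G}{\mascB}^{r_0}\le \nm F{\mascB}^{r_0}+\nm G{\mascB}^{r_0},
\qquad
\nm {G(\cdo -Y)}{\mascB}\lesssim v_0(Y)\nm G{\mascB},
\\
\nm F{\mascB}\lesssim \nm G{\mascB}\quad \text{when}\quad |F|\le |G|.
\end{gather*}
For $r_0=1$ it is called an \emph{invariant BF space}. The space $\mascB$
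is \emph{normal} if $\nm G{\mascB}^{r_0}=\nm {\, |G|^{r_0}}{\mascB _0}$ for
an invariant BF space $\mascB _0$ with respect to $v_0^{r_0}$.

As in \cite{PfeTof,TPT}, Minkowski's inequality
\begin{equation}\label{Eq:Mink}
\nm {G*K}{\mascB _0}\lesssim \nm G{\mascB _0}\nm {Kv_0^{r_0}}{L^1}
\end{equation}
is counted among the standing properties of $\mascB _0$. (It is automatic
under the Fatou property. Appendix \ref{AppB} shows that the theorem
remains true without it.)

\subsection{Wiener amalgam spaces and modulation spaces}

For $r_1,r_2\in (0,\infty ]$, let $L^{r_1,r_2}$ be the mixed Lebesgue space
with exponent $r_1$ in $x$ and $r_2$ in $\xi$. The Wiener amalgam space
$\sfW ^{r_1,r_2}(\omega ,\mascB )$ is given by the quasi-norm
$$
\nm G{\sfW ^{r_1,r_2}(\omega ,\mascB )}
=\Big \Vert \sum _{j\in \zz {2d}}\nm {G\omega}{L^{r_1,r_2}(j+Q)}
\chi _{j+Q}\Big \Vert _{\mascB},
$$
and $\sfW ^p=\sfW ^{p,p}$. By H\"older's inequality, the quasi-norm
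increases with $r_1$ and $r_2$, up to a constant. Since
$0<\nm {\chi _Q}{\mascB}\lesssim v_0(j)\nm {\chi _{j+Q}}{\mascB}$, keeping
one term in the sum gives
\begin{equation}\label{Eq:OneCube}
\nm {G\omega}{L^p(j+Q)}\lesssim v_0(j)\nm G{\sfW ^p(\omega ,\mascB )},
\qquad j\in \zz {2d}.
\end{equation}

The modulation space $M(\omega ,\mascB )$ consists of all $f\in \Sigma _1'$
for which
$$
\nm f{M(\omega ,\mascB )}=\nm {V_{\phi _0}f\cdot \omega}{\mascB}
$$
is finite. Theorem \ref{Thm:Main} shows in particular that any window in
$\Sigma _1\setminus 0$ may replace $\phi _0$, both here and in the
definition of $M^p_{(\omega )}=M(\omega ,L^p)$.

\section{A pointwise estimate and equivalence of norms}\label{sec2}

In this section we prove the following result, which is
\cite[Theorem 3.1]{TPT}.

\begin{thm}\label{Thm:Main}
Let $\omega \in \mascP _E(\rr {2d})$ be $v$-moderate, and let $\mascB$ be a
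normal QBF space on $\rr {2d}$ with respect to $r_0\in (0,1]$ and $v_0$.
Suppose that $r_1,r_2\in [r_0,\infty ]$ and
$\phi _1,\phi _2\in M^{r_0}_{(v_0v)}(\rr d)\setminus 0$. Then, for
$f\in \Sigma _1'(\rr d)$,
\begin{equation}\label{Eq:Main1}
f\in M(\omega ,\mascB )
\quad \Leftrightarrow \quad
V_{\phi _1}f\cdot \omega \in \mascB
\quad \Leftrightarrow \quad
V_{\phi _2}f\in \sfW ^{r_1,r_2}(\omega ,\mascB ).
\end{equation}
Moreover, with constants independent of $f\in M(\omega ,\mascB )$,
\begin{equation}\label{Eq:Main2}
\nm f{M(\omega ,\mascB )}\asymp \nm {V_{\phi _1}f\cdot \omega}{\mascB}
\asymp \nm {V_{\phi _2}f}{\sfW ^{r_1,r_2}(\omega ,\mascB )}.
\end{equation}
\end{thm}

The proof rests on the following estimate.

\begin{prop}\label{Prop:Key}
Let $r\in (0,1]$, $f\in M^\infty _{(1/u)}$ and $\phi ,\psi \in M^1_{(u)}$.
Then
\begin{equation}\label{Eq:Key}
|V_\psi f(X)|^r\, |V_\phi \check \phi (Y)|^r
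\le \big (|V_\phi f|^r*|V_\phi \check \psi |^r\big )(X+Y),
\qquad X,Y\in \rr {2d}.
\end{equation}
\end{prop}

\begin{proof}
Let $g\in M^1_{(u)}$. Take absolute values in \eqref{Eq:Moyal} with
$h=\pi (X)\psi$ and $\gamma =\pi (-Y)g$. By \eqref{Eq:Sym} we have
$|V_\gamma h(Z)|=|V_\psi g(X+Y-Z)|$. After dropping a factor
$(2\pi )^d\ge 1$ on the left, we get
\begin{equation}\label{Eq:Shifted}
|V_\psi f(X)|\, |V_\phi g(Y)|\le \big (|V_\phi f|*|V_\psi g|\big )(X+Y).
\end{equation}

Fix $X$, and let
$$
H(Z)=|V_\phi f(Z)|\, |V_\phi g(X-Z)|
\quad \text{and}\quad
I=\int H=\big (|V_\phi f|*|V_\phi g|\big )(X).
$$
Then $I<\infty$ by Proposition \ref{Prop:Standard}\,(3), and
\eqref{Eq:Shifted} with $\psi =\phi$ says that $H(Z)\le I$ for every $Z$.
Hence $I\le I^{1-r}\int H^r$, which gives $I^r\le \int H^r$. That is,
\begin{equation}\label{Eq:Power}
\big (|V_\phi f|*|V_\phi g|\big )^r\le |V_\phi f|^r*|V_\phi g|^r.
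\end{equation}

Now choose $g=\check \phi$ in \eqref{Eq:Shifted}. Since
$|V_\psi \check \phi |=|V_\phi \check \psi |$, the right-hand side becomes
$(|V_\phi f|*|V_\phi \check \psi |)(X+Y)$, and \eqref{Eq:Key} follows from
\eqref{Eq:Power} with $g=\check \psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Put $r=r_0$, $w=v_0v$ and $\nmm G=\nm {G\omega ^r}{\mascB _0}$. Since
$\omega$ is $v$-moderate, translation invariance and \eqref{Eq:Mink} give
\begin{equation}\label{Eq:Module}
\nmm {G(\cdo -Y)}\lesssim w(Y)^r\nmm G
\quad \text{and}\quad
\nmm {G*K}\lesssim \nmm G\, \nm {Kw^r}{L^1}
\end{equation}
for $G,K\ge 0$. Let $\phi \in M^r_{(w)}\setminus 0$, and suppose to begin
with that $V_\phi f$ is defined by duality. Set
\begin{gather*}
F_0=|V_{\phi _0}f|^r,\qquad F=|V_\phi f|^r,\qquad
S_pF=\sum _{j\in \zz {2d}}\nm F{L^p(j+Q)}\chi _{j+Q},
\\
K=|V_\phi \phi _0|^r=|V_{\phi _0}\check \phi |^r.
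\end{gather*}
By \eqref{Eq:Sym}, $\nm {Kw^r}{L^1}=\nm \phi{M^r_{(w)}}^r<\infty$. We claim
that the four quantities
\begin{equation}\label{Eq:Four}
\begin{alignedat}{2}
\nmm {F_0}&=\nm f{M(\omega ,\mascB )}^r, &\qquad
\nmm F&=\nm {V_\phi f\cdot \omega}{\mascB}^r,
\\
\nmm {S_1F}&\asymp \nm {V_\phi f}{\sfW ^r(\omega ,\mascB )}^r, &\qquad
\nmm {S_\infty F}&\asymp \nm {V_\phi f}{\sfW ^\infty (\omega ,\mascB )}^r
\end{alignedat}
\end{equation}
are equivalent, whether finite or not. Since $F$ and $S_1F$ are bounded by
$S_\infty F$, it suffices to prove
\begin{equation}\label{Eq:Three}
\nmm {S_\infty F}\lesssim \nmm {F_0},\qquad
\nmm {F_0}\lesssim \nmm F,\qquad
\nmm {F_0}\lesssim \nmm {S_1F}.
\end{equation}
Proposition \ref{Prop:Key}, applied to the windows $\phi _0$ and $\phi$ in
both orders, gives
\begin{align}
F(X)\, |V_{\phi _0}\phi _0(Y)|^r&\le (F_0*K)(X+Y),\label{Eq:A}
\\
F_0(X)\, |V_\phi \check \phi (Y)|^r&\le (F*K)(X+Y).\label{Eq:B}
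\end{align}

The Gaussian factor in \eqref{Eq:A} is bounded from below when $X$ and
$X+Y$ lie in the same cube $j+Q$. Hence $S_\infty F\lesssim F_0*K$, and
\eqref{Eq:Module} gives the first estimate in \eqref{Eq:Three}.

By \eqref{Eq:Moyal}, the continuous function $V_\phi \check \phi$ is
non-zero at some point $Y_0$. Taking $Y=Y_0$ in \eqref{Eq:B} and using
\eqref{Eq:Module}, we get the second estimate. If we instead integrate
\eqref{Eq:B} over $Y\in Y_0+Q$, we get $F_0\lesssim (A*K)(\cdo +Y_0)$, where
$$
A(X)=\int _{X+Q}F(Z)\, dZ\le \sum _{e\in \{ 0,1\} ^{2d}}S_1F(X+e).
$$
This gives the third estimate, and the claim follows. Since the
$\sfW ^{r_1,r_2}$ quasi-norm lies between those of $\sfW ^r$ and
$\sfW ^\infty$, it is equivalent to both.

It remains to check that $V_\phi f$ is defined by duality for every
$f\in M(\omega ,\mascB )$. This is true for the window $\phi _0$, so the
claim and \eqref{Eq:OneCube} give
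\begin{equation}\label{Eq:Bounded}
|V_{\phi _0}f|\, \omega \lesssim v_0\nm f{M(\omega ,\mascB )}.
\end{equation}
Since $1/\omega \lesssim v$, we get $f\in M^\infty _{(1/w)}$. For the space
$M^r_{(w)}=M(w,L^r)$, the estimate \eqref{Eq:Bounded} holds with $1$ in
place of $v_0$. Hence $V_{\phi _0}\phi \cdot w\in L^r\cap L^\infty
\subseteq L^1$, that is, $\phi \in M^1_{(w)}$.
\end{proof}

\begin{rem}\label{Rem:Distr}
For any $f\in \Sigma _1'$ and $\phi \in M^{r_0}_{(w)}\setminus 0$,
$w=v_0v$, one may define $V_\phi f\in \Sigma _1'(\rr {2d})$ as the Fourier
transform of $f(y)\overline {\phi (y-x)}$ with respect to $y$. Then
\eqref{Eq:Moyal} holds as a duality when $\gamma ,h\in \Sigma _1$. Suppose
that this ultra-distribution is a function in $\sfW ^1(\omega ,\mascB )$.
By \eqref{Eq:OneCube}, $\nm {V_\phi f}{L^1(j+Q)}\lesssim w(j)$. Now
\eqref{Eq:Shifted}, with $\psi =g=\phi _0$ and a fixed $Y$ such that
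$V_\phi \phi _0(Y)\neq 0$, gives $|V_{\phi _0}f|\lesssim w$. Thus
$V_\phi f$ is defined by duality after all.

Hence the convention in Definition \ref{Def:Dual} is superfluous for the
last condition in \eqref{Eq:Main1} when $r_1,r_2\ge 1$. If $r_0=1$, then it
is superfluous for the middle condition too, because
$S_1F\le F*\chi _{[-1,1]^{2d}}$. For $r_0<1$ it cannot be omitted, by
Proposition \ref{Prop:Counter}. Accordingly, the absorption step in
\cite{TPT}, which treats local exponents smaller than $1$, presupposes that
$\nm f{M(\omega ,\mascB )}$ is finite.
\end{rem}

\begin{rem}\label{Rem:Credit}
The ingredients of Proposition \ref{Prop:Key} have the following origins.
\begin{itemize}
\item \emph{The estimate \eqref{Eq:Shifted}} is the change-of-window
inequality \cite[Lemma 11.3.3]{Gro2}, with a shifted auxiliary window.

\item \emph{The bound $H\le I$} reflects the fact that suitable products of
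two short-time Fourier transforms are their own symplectic Fourier
transforms. This goes back to radar theory \cite{Sus}, and was used for
uncertainty principles in \cite{Jam,Jan,BoDeJa}.

\item \emph{The splitting $H=H^{1-r}H^r$} is the usual device in proofs of
Nikol'skii's inequality (cf.\ \cite[Section 1.3]{Tri}). It is also used in
\cite{TPT}, where the extra factor is absorbed on the level of amalgam
quasi-norms. Passing to $r_0$-th powers in order to work in $\mascB _0$ is
likewise taken from \cite{TPT}.
\end{itemize}
The contribution here is that the extra factor cancels pointwise, which
gives \eqref{Eq:Power}, and that the reflected window turns this into
\eqref{Eq:Key}. We are not aware of earlier occurrences of these two
inequalities.
\end{rem}

\appendix

\section{A counterexample for distributional short-time Fourier
transforms}\label{AppA}

In this appendix $V_\phi f$ is understood as in Remark \ref{Rem:Distr}.
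Since $M^r\subseteq L^2$ for $r<1$, the following result shows that
\eqref{Eq:Main1} then fails already for $\mascB =L^r(\rr 2)$ and trivial
weights. We put $\nm F*=\int |F(X)|(1+|X|)^{-1}\, dX$.

\begin{prop}\label{Prop:Counter}
Let $r\in (0,1)$. There are $\phi \in M^r(\mathbf R)\setminus 0$ and
$f\in \mascS '(\mathbf R)\setminus L^2(\mathbf R)$ such that the
distribution $V_\phi f$ is a function $F$ with $\nm F*<\infty$ and
$F\in L^r(\rr 2)$.
\end{prop}

\begin{proof}
By a \emph{block} we mean a function $V_hg$ with $g,h\in \mascS$. If
$e_t(x)=e^{itx}$, then
\begin{equation}\label{Eq:Modul}
V_{e_sh}(e_tg)(x,\xi )=e^{isx}V_hg(x,\xi -t+s).
\end{equation}
Let $P_N=\sum _{|l|\le N}c_le_l\ge 0$ be the Fej\'er kernel. Its mean is
$c_0=1$. The mean of $P_N^r$ tends to $0$ as $N\to \infty$, since $P_N^r$
tends to $0$ a.\,e.\ and is bounded in $L^{1/r}(0,2\pi )$.

Given $f',\psi '\in \mascS$, a block $E=V_hg$ and $\varepsilon >0$, let
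$$
a=\eta ^{-1}\sum _{0<|l|\le N}c_le_{lt}g,\qquad
b=\eta \sum _{0<|l|\le N}e_{lt}h,\qquad
\widetilde E(x,\xi )=P_N(tx)E(x,\xi ),
$$
where $\eta ,t>0$. By \eqref{Eq:Modul}, the diagonal terms of $V_ba$ add up
to $\widetilde E-E$. Hence
$$
V_{\psi '+b}(f'+a)=V_{\psi '}f'-E+\widetilde E+\sum _iE_i'
$$
with finitely many new blocks $E_i'$. Each $|E_i'|$ is the translate by
$(0,mt)$, for an integer $m\neq 0$, of an integrable function which does not
depend on $t$. We choose first $N$ large, then $\eta$ small, and finally
$t$ large, so that
\begin{gather*}
\nm {\widetilde E}{L^r}^r\le \varepsilon ,\qquad
\nm {\widetilde E}*\le \nm E*+\varepsilon ,\qquad
\sum _i\nm {E_i'}*\le \varepsilon ,
\\
\nm b{M^r}^r+\nm b{L^2}\le \varepsilon ,\qquad
\nm a{H^{-1}}\le \varepsilon .
\end{gather*}
Here $H^{-1}$ is the Sobolev space. For the first two bounds we use that
$P_N(t\cdo )^r$ and $P_N(t\cdo )$ tend weak$^*$ in $L^\infty$ to their means
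as $t\to \infty$. The bound for $b$ holds uniformly in $t$.

Let $\delta >0$ be small. Start with $f_0=\psi _0=\phi _0$ and a list which
contains the single block $E_1=V_{\phi _0}\phi _0$. In step $n\ge 1$, apply
the construction to $f_{n-1}$, $\psi _{n-1}$, $E_n$ and
$\varepsilon =2^{-n}\delta$. Set $f_n=f_{n-1}+a$ and
$\psi _n=\psi _{n-1}+b$, and append the new blocks to the list. If $m_n$ is
the length of the list after step $n$, then
$$
V_{\psi _n}f_n=\sum _{k\le n}\widetilde E_k+\sum _{n<k\le m_n}E_k.
$$
Since $\sum _k\nm {E_k}*\le \nm {E_1}*+\delta$, the right-hand side
converges in $\nm \cdo *$ to $F=\sum _k\widetilde E_k$, and
$\nm F{L^r}^r\le \delta$. Furthermore, $f_n$ converges in $H^{-1}$ to some
$f$, and $\psi _n$ converges in $L^2$ to some $\phi \in M^r\setminus 0$.
Hence $V_\phi f=F$ in $\mascS '$.

If $f$ were in $L^2$, then
$\nm F{L^\infty}\le \nm f{L^2}\nm \phi{L^2}=\nm F{L^2}$, and so
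$\nm F{L^2}^2\le \delta \nm F{L^2}^{2-r}$. This would give
$$
(\nm {\phi _0}{H^{-1}}-\delta )(1-\delta )
\le \nm f{L^2}\nm \phi{L^2}\le \delta ^{1/r},
$$
which is false for small $\delta$.
\end{proof}

\section{An extension to general invariant QBF spaces}\label{AppB}

In this appendix we combine the cases $\mascB =L^{r_0}$ and $\mascB =L^1$
of Theorem \ref{Thm:Main} with the oscillation method of coorbit theory
\cite{FeiGro,Gro1,Rau}. Neither normality nor \eqref{Eq:Mink} is assumed.

\begin{prop}
Theorem \ref{Thm:Main} holds for every invariant QBF space $\mascB$ with
respect to $r_0$ and $v_0$, and for all $r_1,r_2\in (0,\infty ]$.
\end{prop}

\begin{proof}
Let $r=r_0$, $w=v_0v$ and $s=\min (r_1,r_2)$. For a sequence $a\ge 0$ on
$\zz {2d}$, put
$\nm a\ell =\nm {\omega \sum _ja(j)\chi _{j+Q}}{\mascB}$. Since $\mascB$ is
complete, solid and translation invariant, the $r$-triangle inequality gives
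\begin{equation}\label{Eq:Disc}
\nm {c*a}\ell \lesssim \nm {cw}{\ell ^r}\nm a\ell ,\qquad a,c\ge 0.
\end{equation}
Let $f\in M^\infty _{(1/u)}$ and $\phi ,\psi \in M^r_{(w)}\cap M^1_{(u)}$,
with $\nm \phi{L^2}=1$. Put $Q_n=[-n,n]^{2d}$,
$$
a_\psi (j)=\sup _{j+Q}|V_\psi f|
\quad \text{and}\quad
c_\psi (j)=\sup _{j+Q_2}|V_\psi \phi |.
$$
Theorem \ref{Thm:Main}, applied to $\phi \in M(w,L^r)\cap M(u,L^1)$, shows
that $c_\psi w\in \ell ^r$ and $c_\psi u\in \ell ^1$. By
\eqref{Eq:Classical},
\begin{equation}\label{Eq:DiscWindow}
|V_\psi f|\le (c_\psi *a_\phi )(j)\quad \text{on}\quad j+Q+Q_1.
\end{equation}

For $\delta \in (0,1]$, let
$\kappa =\sup _{|Z|\le \delta}c_{\pi (Z)\phi -\phi}$. Then
$\kappa (j)\le 2\sup _{j+Q_3}|V_\phi \phi |$, and
$\kappa (j)\le \sup _{|Z|\le \delta}\nm {\pi (Z)\phi -\phi}{L^2}\to 0$ as
$\delta \to 0$. By dominated convergence we may fix $\delta$ such that
$\nm {\kappa w}{\ell ^r}\le \frac 12$ and
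$\nm {\kappa u}{\ell ^1}\le \frac 12$. Let $\Lambda$ be a finite
$\delta$-dense subset of $Q_1$, and let
$$
b(j)=\inf _{X\in j+Q}\sum _{\lambda \in \Lambda}|V_\phi f(X+\lambda )|.
$$
If $X,X'\in j+Q$, then $X'=X+\lambda +Z$ with $\lambda \in \Lambda$ and
$|Z|\le \delta$. Hence \eqref{Eq:DiscWindow} for the window
$\pi (Z)\phi -\phi$ gives
$$
|V_\phi f(X')|=|V_{\pi (Z)\phi}f(X+\lambda )|
\le |V_\phi f(X+\lambda )|+(\kappa *a_\phi )(j).
$$
Thus $a_\phi \le b+\kappa *a_\phi$. Since $a_\phi \lesssim u$, we have
$\kappa ^{*n}*a_\phi \lesssim 2^{-n}u$, and iteration gives
$a_\phi \le \sum _{n\ge 0}\kappa ^{*n}*b$. Since
$\nm {\kappa ^{*n}w}{\ell ^r}\lesssim 2^{-n}$, it follows from
\eqref{Eq:Disc} and \eqref{Eq:DiscWindow} that
$\nm {a_\psi}\ell \lesssim \nm {a_\phi}\ell \lesssim \nm b\ell$.

The infimum $b(j)$ is bounded both by the values on $j+Q$ of the finite sum
which defines it, and by the $L^s(j+Q)$ quasi-norm of that sum. By
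translation invariance we obtain
\begin{equation}\label{Eq:General}
\nm {V_\psi f}{\sfW ^\infty (\omega ,\mascB )}\lesssim
\min \big (\nm {V_\phi f\cdot \omega}{\mascB},
\nm {V_\phi f}{\sfW ^s(\omega ,\mascB )}\big ),
\qquad f\in M^\infty _{(1/u)}.
\end{equation}
For $\psi =\phi _0$ this shows that each condition in \eqref{Eq:Main1}
implies $V_{\phi _0}f\in \sfW ^\infty (\omega ,\mascB )$, and hence
$f\in M^\infty _{(1/w)}$ by \eqref{Eq:OneCube}. Since
$M^r_{(w)}\subseteq M^1_{(w)}$, we may then use \eqref{Eq:General} with
$u=w$ for any two of the windows $\phi _0,\phi _1,\phi _2$. This gives the
result, because the $\sfW ^\infty$ quasi-norm dominates the other ones.
\end{proof}

\end{document}
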